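\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Separate holomorphic extension along stationary discs]{Separate holomorphic extension along stationary discs and holomorphic extension from the boundary of a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a biholomorphically invariant form of Agranovsky's conjecture for every smooth strongly convex domain $D\subset\C^n$. A continuous function on $\partial D$ extends holomorphically to $D$ as soon as it extends along the stationary discs through $n+1$ interior points in general position. In $\C^2$, any three points which are not on one disc will do. For a generic domain, three points are enough in every dimension.
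\newline
MSC: 32V25, 32V10, 32F45, 32D10
\end{abstract}
\maketitle

\section{Introduction}
How few analytic discs are needed to recognize the boundary values of holomorphic functions? All complex lines are enough (Agranovsky--Val'sky \cite{AV}, Stout \cite{St}), and so are the lines which meet an open subset of the domain (Agranovsky--Semenov \cite{AS}). In the ball $\B^n$, the lines through two points test real analytic functions (Agranovsky \cite{A}) and $C^\infty$ functions, but not $C^k$ functions (Globevnik \cite{G1}). Agranovsky \cite{A} conjectured that $n+1$ points in general position test continuous functions, in the ball and in other domains. Baracco \cite{B1} proved this for $\B^2$. Globevnik \cite{G2} gave another proof, which covers $\B^n$ and allows exterior points; see also Baracco--Pinton \cite{BP}.

The lines of the ball are its Kobayashi geodesics, that is, its stationary discs in the sense of Lempert \cite{L1}. Baracco--Tumanov--Zampieri \cite{BTZ} proposed these discs as the proper substitute for lines in a convex domain, and showed that the $(2n-1)$-parameter family of those tangent to a convex subdomain of $\C^2$, or its analogue in $\C^n$, is a testing family. For stationary discs through finitely many points, the closest result known to us is due to Baracco \cite{B2}. It says that two interior points, or one boundary point, suffice when both the domain and the function are real analytic. Here we treat continuous functions on arbitrary smooth strongly convex domains.

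Throughout, $D=\{\rho<0\}\subset\C^n$, $n\ge2$, is a bounded domain with $C^\infty$ boundary, and the real Hessian of $\rho$ is positive definite on $T\partial D$. We say that a set $P\subset D$ \emph{spans} $D$ if any two points of $\partial D$ are joined by a finite chain of boundaries of stationary discs, each disc passing through a point of $P$. This is our notion of general position.

\begin{Thm}\label{t1}
Suppose that $P$ spans $D$. If $f\in C(\partial D)$ extends holomorphically along every stationary disc which meets $P$, then $f$ extends holomorphically to $D$.
\end{Thm}

\begin{Thm}\label{t2}
\begin{itemize}
\item[(a)] If $n=2$, a set spans $D$ if and only if it is not contained in one stationary disc.
\item[(b)] A set spans $\B^n$ if and only if it is not contained in a complex hyperplane.
\item[(c)] For every $D\subset\C^n$, the $(n+1)$-tuples which span $D$ form an open dense subset of $D^{n+1}$.
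\item[(d)] For every $n$, the quadruples $(D;a,b,c)$ such that $\{a,b,c\}$ spans $D$ are open and dense, domains being given the $C^\infty$ topology.
\end{itemize}
\end{Thm}

By (a), the theorem of \cite{B1} holds in every smooth strongly convex domain of $\C^2$, with no exceptional triples. By (b), we recover the known result for $\B^n$. There the spanning condition is also necessary, because Globevnik's function $z_n^2/\bar z_n$ extends along every line which meets $\B^n\cap\{z_n=0\}$. So the number $n+1$ cannot be lowered for all domains at once, although by (d) it drops to $3$ for most of them. We do not claim that spanning is necessary in other domains, and we do not settle the version of the conjecture for straight lines in domains other than the ball.

We now fix the terminology. Let $\Delta$ be the unit disc and $x\cdot y=\sum x_jy_j$. A \emph{stationary disc} is a proper holomorphic map $\varphi:\Delta\to D$, smooth on $\bar\Delta$, which has a \emph{dual map} $\tilde\varphi$, holomorphic in $\Delta$ and smooth on $\bar\Delta$, such that
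\[
\tilde\varphi\cdot\varphi'\equiv1,\qquad \tilde\varphi(\tau)\in\R_{>0}\,\tau\,\partial\rho(\varphi(\tau))\quad\text{for }|\tau|=1 .
\]
We use the following facts, due to Lempert \cite{L1,L2,L3} and, for data at the boundary, to Chang--Hu--Lee \cite{CHL}.
\begin{itemize}
\item[(L1)] Stationary discs are embedded. Two distinct points of $\bar D$ lie on exactly one of them, up to automorphisms of $\Delta$.
\item[(L2)] For $c\in D$ and $|v|=1$ there is exactly one stationary disc $\varphi_v$ with $\varphi_v(0)=c$ and $\varphi_v'(0)\in\R_{>0}v$. It depends smoothly, with its dual map, on $c$, $v$ and $\rho$. The map $\tau v\mapsto\varphi_v(\tau)$ is a diffeomorphism of $\bar\B^n\setminus\{0\}$ onto $\bar D\setminus\{c\}$.
\item[(L3)] Each $\varphi$ has a left inverse $\ell:\bar D\to\bar\Delta$, smooth on $\bar D$ and holomorphic in $D$, with $|\ell|<1$ outside $\varphi(\partial\Delta)$.
\item[(L4)] For $p\in\partial D$, send $c\in D$ to the complex tangent line at $p$ of the disc through $c$ and $p$. This is a continuous open map into the set of complex lines transversal to $\partial D$ at $p$. (The boundary spherical representation of \cite{CHL} is a homeomorphism which turns it into the same map for the ball.)
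\end{itemize}
By (L2), the formula $R_c^\theta(\varphi_v(1))=\varphi_v(e^{i\theta})$ defines a smooth circle action on $\partial D$. Let $T_c$ be its generator, and let $G_P$ be the group generated by all $R_c^\theta$, $c\in P$. Then $P$ spans $D$ exactly when $G_P$ is transitive. By Sussmann's theorem \cite{Su}, each orbit $\cO$ of $G_P$ is a connected immersed submanifold, and
\begin{equation}\label{orbit}
T_p\cO=\operatorname{span}\{(g_*T_c)(p):\ g\in G_P,\ c\in P\}.
\end{equation}

As in \cite{BTZ,B1}, we work in the projectivized cotangent bundle $X=\C^n\times\PP^*$, where $\PP^*$ is the projective space of covectors. We denote by $\pi$ the projection to $\C^n$, and call \emph{vertical} the vectors killed by $\pi_*$. We identify $\partial D$ with $E=\{(p,[\partial\rho(p)])\}$, which is maximally totally real in $X$ \cite{W}. The \emph{lift} $(\varphi,[\tilde\varphi])$ of a stationary disc is attached to $E$. Let $X_c$ be the product of $\PP^*$ with the blow-up of $\C^n$ at $c$, and let $M_c\subset X_c$ be the union of the lifts of the discs through $c$. These lifts are the \emph{leaves} of $M_c$. The separate extensions of $f$ define a function $F_c$ on $M_c$, which is continuous by the maximum principle.

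In \cite{B1}, a computation in the ball shows that the directions in which $F_c$ extends fill the whole normal space of $M_c$. No such computation is available in general, and we show that one wedge of directions is enough. A propagation theorem on closed leaves produces this wedge. The wedge attached to $M_b$ then contains an open piece of the compact fiber $\pi^{-1}(a)$. Unique continuation along that fiber, followed by Liouville's theorem, shows that the extension does not depend on the fiber variable.

\section{Proof of Theorem \ref{t1}}
We begin with the geometry of $M_c$. Let $N_c$ be its intersection with the exceptional divisor $\PP^{n-1}\times\PP^*$ of $X_c$.

\begin{Lem}\label{geom}
$M_c$ is the graph of a smooth map $\mu_c$ from the blow-up of $\bar D$ at $c$ to $\PP^*$. It is a generic submanifold of $X_c$ with boundary $E$, and its complex tangent spaces are those of the leaves. The projection $N_c\to\PP^*$ is a diffeomorphism.
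\end{Lem}

\begin{proof}
The map in (L2) lifts smoothly to the blow-ups. The lift is the identity on $\PP^{n-1}$, and the discs cross $\PP^{n-1}$ transversally. So it is a diffeomorphism, and $M_c$ is a graph.

Let a dot denote the derivative in $v$ along a nonzero vector tangent to the unit sphere. Since $\dot\varphi(0)=0$, the functions $\tilde\varphi\cdot\dot\varphi/\tau$ and $\dot{\tilde\varphi}\cdot\dot\varphi/\tau$ are holomorphic. On $\partial\Delta$ the real part of the first vanishes, and the real part of the second is a positive multiple of the Hessian of $\rho$ at $\dot\varphi\not\equiv0$. For $0\le r<1$ put $x=(\varphi_v(r)-c)/r$, read as $\varphi_v'(0)$ if $r=0$, and $y=\tilde\varphi_v(r)$. The maximum principle gives
\begin{equation}\label{convex}
\re(y\cdot\dot x)=0,\qquad \re(\dot y\cdot\dot x)>0 .
\end{equation}
Thus, for $0<r\le 1$, the part $|\tau|=r$ of $M_c$ is the projectivized conormal bundle of a strongly convex hypersurface. It is maximally totally real, so $M_c$ is generic there.

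For $r=0$ we have $x\cdot y=1$. Identify the tangent space of $\PP^{n-1}\times\PP^*$ at $([x],[y])$ with $\{(\dot x,\dot y):y\cdot\dot x=x\cdot\dot y=0\}$. After adding a multiple of $iv$ to $\dot v$, each tangent vector of $N_c$ comes from a variation of this form. By \eqref{convex}, $\re(\dot x\cdot\dot y)>0$ on $TN_c\setminus0$. Multiplication by $i$ reverses this sign, so $N_c$ is maximally totally real in the divisor, and $M_c$ is generic along $N_c$. Moreover $\dot y\neq0$, so $N_c\to\PP^*$ is a covering, hence a diffeomorphism. Finally, $M_c$ has real dimension $2n$, so its CR dimension is $1$.
\end{proof}

We call a $(1,0)$-covector \emph{conormal} to a real submanifold if it is real on its tangent space. In this way the conormals to $E$ are identified with $T^*E$.

\begin{Rem}\label{parallel}
Parametrize the leaves near a given one by $Z(\tau,s)$, holomorphic in $\tau$, with $s\in\R^{2n-2}$. By genericity, $\partial_\tau Z,\partial_{s_1}Z,\dots,\partial_{s_{2n-2}}Z$ is a holomorphic frame of $TX_c$ along the leaf. Let $\omega_0,\dots,\omega_{2n-2}$ be the dual frame. The conormals to $M_c$ are the real combinations of $\omega_1,\dots,\omega_{2n-2}$. Those with constant coefficients will be called \emph{parallel sections}. They are holomorphic in $\Delta$ and smooth on $\bar\Delta$. On $E$ they restrict to constant combinations of the $ds_j$, so they are invariant under $R_c^\theta$. A covector $\xi\in T^*E$ is conormal to $M_c$ if and only if $\xi\cdot T_c=0$.
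\end{Rem}

Next we compare $M_a$ and $M_b$, for $a\neq b$, along their common leaf. Let $\varphi$ be the stationary disc with $\varphi(0)=b$ and $\varphi(t_a)=a$, $0<t_a<1$, and let $Z$ be its lift. Parametrize the nearby leaves of $M_a$ as maps $Z(\tau,s)$ into $X$, with $Z(\cdot,0)=Z$ and $\pi Z(t_a,s)=a$. Let $\cJ$ be the real span of the fields $\partial_{s_j}Z(\cdot,0)$. Let $\Xi$ be the space of parallel sections of $M_b$ along $Z$, and put $V=\C^n/\C\varphi'(0)$.

\begin{Lem}\label{pairing}
As a section of $T^*X$, each $\xi\in\Xi$ has at most a simple pole at $0$. The maps $J\mapsto J(t_a)$, $J\mapsto\pi_*J(0)$ and $\xi\mapsto\res_0\xi$ are real linear isomorphisms onto the vertical space, onto $V$ and onto $V^*$, respectively. For $\xi\in\Xi$ and $J\in\cJ$,
\begin{equation}\label{pair}
\xi\cdot J=\frac\alpha\tau+\beta+\bar\alpha\tau,\qquad \alpha=\res_0\xi\cdot\pi_*J(0),\quad\beta\in\R .
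\end{equation}
\end{Lem}

\begin{proof}
The first map is an isomorphism because $N_a\to\PP^*$ is a diffeomorphism. The second is one by (L2) with $c=a$. Choose affine coordinates $(z_1,z')$ with $b=0$ and $\varphi'(0)=(1,0)$, and a chart $\zeta$ of $\PP^*$. Near $\tau=0$ we have
\[
\xi=\xi_0\,dz_1+\xi'\,d(z'/z_1)+\xi''\,d\zeta
\]
with holomorphic coefficients. So the pole is at most simple, with residue $\xi'(0)dz'$. If this residue vanishes, then $\xi''(0)d\zeta$ is real on $TN_b$, and $\xi''(0)=0$ by Lemma \ref{geom}. Also $\xi_0(0)=0$, because $\xi$ kills the tangent of the leaf. Hence $\xi=0$, and the third map is bijective by dimension. Finally, $J$ is tangent to $E$ on $\partial\Delta$. So $\xi\cdot J$ is real there, and \eqref{pair} follows by reflection.
\end{proof}

We now recall the hypo-analytic wave front set of Baouendi--Chang--Treves \cite{BCT}; see also \cite{BR,Tr}. Let $F$ be a continuous CR function on a smooth generic submanifold $M\subset\C^m$. Then $\WF(F)$ is a closed conic set of nonzero conormals to $M$, invariant under holomorphic changes of coordinates. A \emph{wedge} at $q\in M$ is a set
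\[
\{w+\eta:\ w\in M\text{ near }q,\ \eta\in\Gamma,\ |\eta|<\eps\},
\]
where $\Gamma$ is a nonempty open convex cone in a complement of $T_qM$. Up to narrowing $\Gamma$, this notion does not depend on the coordinates or on the complement. Put
\[
\Gamma_q(F)=\{\eta\in\C^m/T_qM:\ \im(\xi\cdot\eta)>0\text{ for all }\xi\in\WF_q(F)\}.
\]
We need three standard properties.
\begin{itemize}
\item[(W1)] If $S\subset M$ is maximally totally real in $\C^m$ and $q\in S$, then $\WF_q(F)=\WF_q(F|_S)$.
\item[(W2)] If $F$ extends holomorphically to a wedge at $q$ with cone $\Gamma$, then $\Gamma\subset\Gamma_q(F)$. Conversely, it extends to such a wedge if $\bar\Gamma\setminus0\subset\Gamma_q(F)$. The extension is continuous up to $M$ and is unique.
\item[(W3)] Let $S$ be maximally totally real, with $0\in S$ and $T_0S=\R^m$, and let $\xi\in\R^m\setminus0$. By definition, $\xi\notin\WF_0(F|_S)$ if near $0$ the function $F|_S$ is a finite sum of distribution boundary values from wedges on whose cones $\im(\xi\cdot\eta)<0$. For $\kappa$ large and a cutoff $\chi$ with small support, equal to $1$ near $0$, this is equivalent to the exponential decay in $|\sigma|$ of
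\[
\int_S e^{-i\sigma\cdot w-\kappa\sqrt{\sigma\cdot\sigma}\,(w-w')^2}\chi F\,dw,
\]
uniformly for $w'$ near $0$ and $\sigma$ in a complex conic neighborhood of $\xi$. Here $w^2=w\cdot w$ and $dw=dw_1\wedge\dots\wedge dw_m$.
\end{itemize}

It is convenient to let the phase in (W3) vary freely. Let $S$ be maximally totally real, $F\in C(S)$, and let $\chi\in C_c^\infty(S)$ equal $1$ near $q$. On the space of holomorphic polynomials $\psi$ of degree at most $2$, define
\[
u_S(\psi)=\limsup_{\psi'\to\psi,\ \lambda\to+\infty}\ \frac1\lambda\log\Big|\int_S e^{\lambda\psi'}\chi F\,dw\Big| .
\]
This is the decreasing limit, as $\Lambda\to\infty$, of the regularized suprema over $\lambda\ge\Lambda$. Hence it is plurisubharmonic, or identically $-\infty$. Clearly $u_S(\psi)\le\max_{\operatorname{supp}\chi}\re\psi$. Given a conormal $\xi\ne0$ at $q$, call $\psi$ \emph{admissible} if $\psi(q)=0$, $d\psi(q)=-i\xi$, and $\re\psi\le-\delta|w-q|^2$ on $\operatorname{supp}\chi$ for some $\delta>0$.

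\begin{Lem}\label{phase}
If $\psi$ is admissible, then $u_S(\psi)\le0$, with equality if and only if $\xi\in\WF_q(F)$.
\end{Lem}

\begin{proof}
The admissible phases form an open convex subset of a complex affine space, and $u_S\le0$ on it. By the maximum principle, $u_S$ is negative at all of them or at none. Shrinking the support of $\chi$ changes the integrals by exponentially small terms, so it does not affect this alternative. After an affine change of coordinates, we may therefore assume that we are in the setting of (W3), with $\psi=-i\xi\cdot w-\kappa|\xi|w^2$.

If $u_S(\psi)<0$, the decay in (W3) holds. Conversely, let $\xi\notin\WF_0(F)$. For each summand in (W3), push the contour slightly into its wedge near $0$. Then $\re\psi<0$ on the whole new contour, and so $u_S(\psi)<0$.
\end{proof}

The next result is the main analytic step. At interior points of a leaf it is the propagation theorem of Hanges--Treves \cite{HT} and Tr\'epreau \cite{Tr}, and the use of subharmonicity goes back to Hanges--Sj\"ostrand \cite{HS}. We need it up to the boundary, in both directions. It replaces Tumanov's propagation of directions of extension \cite{T2}, which is the tool of \cite{B1}.

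\begin{Thm}\label{prop}
Let $f\in C(E)$ extend along all stationary discs through $c$.
\begin{itemize}
\item[(i)] Every $\xi\in\WF(f)$ satisfies $\xi\cdot T_c\ge0$.
\item[(ii)] Let $\xi\neq0$ be a parallel section along a leaf $Z$ of $M_c$. Call $\tau\in\bar\Delta$ singular if $\xi(\tau)$ belongs to $\WF(F_c)$ when $|\tau|<1$, or to $\WF(f)$ when $|\tau|=1$. Then either all points of $\bar\Delta$ are singular, or none is.
\end{itemize}
\end{Thm}

\begin{proof}
We start with (ii). Fix $\tau_0\in\bar\Delta$ and put $m=2n-1$. In suitable holomorphic coordinates $w$ centered at $Z(\tau_0)$, the manifold $M_c$ is locally foliated by graphs
\[
S_t=\{x+ig(x,t):\ x\in\R^m,\ |x|<2r\},
\]
with $g(0,0)=0$, $d_xg(0,0)=0$ and $|d_xg|\le\frac12$. Here $|t|<t_0$ if $|\tau_0|<1$. If $|\tau_0|=1$, then $0\le t<t_0$ and $S_0\subset E$. Let $\chi(x)$ be a cutoff supported in $|x|<2r$ and equal to $1$ for $|x|\le r$.

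For $\tau$ near $\tau_0$, the point $Z(\tau)$ lies on a graph $S_{t(\tau)}$, and $\xi(\tau)$ is conormal to it. Hence, for a fixed large $\kappa$, the phase
\[
\psi_\tau(w)=-i\xi(\tau)\cdot(w-Z(\tau))-\kappa(w-Z(\tau))^2
\]
satisfies
\begin{equation}\label{neg}
\re\psi_\tau\le-|w-Z(\tau)|^2\quad\text{on }S_{t(\tau)} .
\end{equation}
After decreasing $t_0$, there is $\delta>0$ such that $\re\psi\le-\delta$ on the part $|x|\ge r$ of every $S_t$, for all $\psi$ near $\psi_{\tau_0}$. The form $e^{\lambda\psi}F_c\,dw$ is closed on $M_c$. By Stokes' formula, the integrals defining $u_{S_t}$ for different $t$ differ by $O(e^{-\delta\lambda})$. So the plurisubharmonic function $U=\max(u_{S_t},-\delta)$ does not depend on $t$ near $\psi_{\tau_0}$.

For small $h\in\C^m$ and $\tau\in\bar\Delta$ near $\tau_0$, put
\[
k_h(\tau)=U\big(\psi_\tau+h\cdot(w-Z(\tau))\big).
\]
This function is upper semicontinuous in $(h,\tau)$. It is subharmonic in $\tau\in\Delta$, because $Z$ and $\xi$ are holomorphic. By \eqref{neg}, $k_h\le|h|^2$. By Lemma \ref{phase} and (W1), $k_0(\tau)=0$ exactly when $\tau$ is singular. It follows that the singular set is closed in $\bar\Delta$ and that its intersection with $\Delta$ is open. Thus, if one interior point is singular, all of $\bar\Delta$ is.

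Suppose now that no interior point is singular, and let $|\tau_0|=1$. Let $\Omega$ be the intersection of $\Delta$ with a small disc about $\tau_0$, and fix a closed disc $K\subset\Omega$. By semicontinuity, there is $\delta'>0$ such that $k_h\le-\delta'$ on $K$ for all small $h$. By Hopf's lemma, the harmonic measure of $\partial K$ in $\Omega\setminus K$ at $\tau_\eps=(1-\eps)\tau_0$ is at least a positive multiple of $\eps$. Hence
\begin{equation}\label{hopf}
k_h(\tau_\eps)\le|h|^2-\delta''\eps
\end{equation}
for all small $h$ and $\eps$, with a fixed $\delta''>0$. The phases $\psi_{\tau_0}$ and $\psi_{\tau_\eps}$ have the same quadratic part, so
\[
\psi_{\tau_0}=\psi_{\tau_\eps}+h_\eps\cdot(w-Z(\tau_\eps))+\psi_{\tau_0}(Z(\tau_\eps)),\qquad h_\eps=O(\eps).
\]
The last term is $O(\eps^2)$, because $\xi(\tau_0)\cdot Z'(\tau_0)=0$. Now \eqref{hopf} gives $k_0(\tau_0)\le O(\eps^2)-\delta''\eps<0$. So $\tau_0$ is not singular, and (ii) is proved.

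For (i), let $\xi\in T_p^*E$ satisfy $\xi\cdot T_c<0$. Use the same graphs at $p$, and the phase $\psi=-i\xi\cdot w-\kappa w^2$ with $\kappa$ large. The vector $iT_c$ points into $M_c$, and $\im(\xi\cdot iT_c)<0$. Therefore, on $S_t$,
\[
\re\psi\le-|x|^2-C^{-1}t+Ct(|x|+t)
\]
for some $C>0$. The maximum of the right side is negative for small $t>0$. As above, Stokes' formula gives $u_{S_0}(\psi)<0$, so $\xi\notin\WF(f)$.
\end{proof}

From now on, $f$ and $P$ are as in Theorem \ref{t1}. The following argument is modeled on the propagation of wedge extension along CR orbits \cite{Tr,T1}.

\begin{Cor}\label{wedge}
If $c\in P$, then $\Gamma_q(F_c)\neq\emptyset$ at every $q\in M_c\setminus E$, including the points of $N_c$.
\end{Cor}

\begin{proof}
Otherwise, by separation of convex sets, finitely many elements of $\WF_q(F_c)$ add up to $0$. Transport them along the leaf. By Theorem \ref{prop}(ii), we get $p\in E$ and $\xi_1,\dots,\xi_k\in\WF_p(f)$ with $\sum\xi_j=0$. Call such a tuple \emph{balanced}.

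By Theorem \ref{prop}(i), each member of a balanced tuple kills $T_b$ for every $b\in P$. By Remark \ref{parallel} and Theorem \ref{prop}(ii), the image of the tuple under $R_b^\theta$ is then balanced too. Hence its image under any $g\in G_P$ is balanced. It follows that $\xi_1$ kills all the vectors in \eqref{orbit}. They span $T_pE$, because $G_P$ is transitive. So $\xi_1=0$, a contradiction.
\end{proof}

Since $n\ge2$, the set $P$ contains two distinct points $a,b$. We use $M_b$ to reach the fiber over $a$. Note that the next statement takes place in $X$, before the blow-up.

\begin{Pro}\label{cross}
There are a point $q_0\in N_a$, with image $(a,\zeta_0)\in X$, and a function $H$ holomorphic near $(a,\zeta_0)$ in $X$, such that $F_a=H$ on a neighborhood of $q_0$ in $M_a$.
\end{Pro}

\begin{proof}
We use the notation of Lemma \ref{pairing}. Since $M_b$ is a graph, the vertical space at $Z(t_a)$ is a complement of $TM_b$. By Corollary \ref{wedge} and Lemma \ref{pairing}, there is $J\in\cJ\setminus0$ with $J(t_a)\in\Gamma_{Z(t_a)}(F_b)$. For $\xi\in\Xi$ and $0<t<1$, formula \eqref{pair} gives
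\[
\im(\xi\cdot J)(t)=(t^{-1}-t)\im\alpha ,
\]
whose sign does not depend on $t$. By Theorem \ref{prop}(ii), we conclude that
\begin{equation}\label{inside}
J(t)\in\Gamma_{Z(t)}(F_b)\quad\text{for all }0<t<1 .
\end{equation}
Let $Z_\eps=Z(\cdot,\eps s)$ be the leaves of $M_a$ with $\partial_\eps Z_\eps|_{\eps=0}=J$. Fix $t_1\in(t_a,1)$ close to $1$.

For each $t\in[t_a,t_1]$, \eqref{inside} and (W2) give an extension of $F_b$ to a wedge at $Z(t)$ whose cone contains $J(t)$. This wedge contains $Z_\eps(t')$ for $t'$ in an interval about $t$ and all small $\eps>0$. If $t'$ lies in two such intervals, the two extensions agree on a wedge at $Z(t')$ about $J(t')$, by uniqueness. Taking a finite cover, we obtain for small $\eps>0$ a function $H$ holomorphic near the arc $Z_\eps([t_a,t_1])\subset X$.

We claim that $H=F_a$ on $M_a$ near $Z_\eps(t_1)$. We use the approximation formula of Baouendi--Treves \cite{BT}. Take coordinates and a cutoff at $Z(1)$ as in the proof of Theorem \ref{prop}, so that both $M_a$ and $M_b$ are foliated by graphs which start from the same $S_0\subset E$. Put
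\[
f_\lambda(w')=(\lambda/\pi)^{m/2}\int_{S_0}e^{-\lambda(w-w')^2}\chi f\,dw .
\]
For $w'$ in a fixed neighborhood of $Z(1)$, the contour can be moved to any nearby graph in $M_a$ or $M_b$, with an exponentially small error. Moving it to the graph through $w'$, we see that $f_\lambda\to F_a$ on $M_a$ and $f_\lambda\to F_b$ on $M_b$ in this neighborhood. We choose $t_1$ so that $Z(t_1)$ belongs to it.

Now let $w'=w''+\eta$ be a point of the wedge at $Z(t_1)$, very close to $Z(t_1)$, with $w''$ on a graph $S_t\subset M_b$. Let $0\le\chi_1\le1$ be a fixed cutoff, equal to $1$ near $Z(t_1)$ and supported where the wedge is defined. Move the contour further, inside the wedge, to $\{w+\chi_1(w)\eta:w\in S_t\}$. This is a graph through $w'$ of slope less than $1$, so $f_\lambda(w')$ tends to the value at $w'$ of the extension of $F_b$. For small $\eps$ this applies to all $w'$ near $Z_\eps(t_1)$, and the claim follows.

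On every leaf of $M_a$ close to $Z_\eps$, the identity theorem carries the equality $H=F_a$ along $[t_a,t_1]$ to a neighborhood of $t_a$. So we may take for $q_0$ the point where $Z_\eps$ meets $N_a$.
\end{proof}

\begin{proof}[End of Proof of Theorem \ref{t1}]
Take $a=0$. By Corollary \ref{wedge}, $F_a$ has a holomorphic extension $F$ to a wedge at each $q\in M_a\setminus E$. In a chart of $\PP^*$, we take the wedges in the form $\{(z,\mu_a(z)+\eta)\}$, with $z$ in a small coordinate ball of the blow-up. Since $\Gamma_q(F_a)$ is convex, (W2) gives:
\begin{itemize}
\item[($*$)] after narrowing the wedges, any two extensions at $q$ are restrictions of a third one.
\end{itemize}

Let $q\in N_a$. The intersection of a wedge at $q$ with the divisor $\PP^{n-1}\times\PP^*$ is a connected wedge $W$ with edge $N_a$. For $([z],\zeta)\in W$ put
\[
C_k(z,\zeta)=\frac1{k!}\,\frac{d^k}{d\tau^k}F(\tau z,\zeta)\Big|_{\tau=0},
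\]
where $\tau\mapsto\tau z$ is regarded as a curve in the blow-up. Then $C_k$ is holomorphic, and homogeneous of degree $k$ in $z$. Consider the identities
\begin{equation}\label{poly}
\partial_z^\nu C_k=0\quad\text{for all }k\ge0\text{ and }|\nu|=k+1 .
\end{equation}
By ($*$), their validity does not depend on the wedge chosen at $q$. A wedge at $q$ is also a wedge at the nearby points, so their validity is locally constant on $N_a$. They hold at $q_0$ by Proposition \ref{cross}. Since $N_a$ is connected, they hold everywhere.

Fix $\nu$ and put $k=|\nu|$. Then $\partial_z^\nu C_k$ is a holomorphic function on $W$, and by \eqref{poly} it is locally independent of $[z]$. By Lemma \ref{geom}, $N_a$ is also a graph over $\PP^*$. So $W$ contains a wedge $\{(\mu_a^{-1}(\zeta)+\eta,\zeta)\}$, where $\mu_a$ is restricted to $\PP^{n-1}$. Its fibers over $\zeta$ are convex, and $\zeta$ ranges over a full neighborhood of the projection of $q$. Thus $\partial_z^\nu C_k$ defines a holomorphic function of $\zeta$ in this neighborhood. By ($*$), these functions patch to a holomorphic function on $\PP^*$, which must be constant. Near $\zeta_0$ it equals $\partial_z^\nu H(0,\zeta)$. As $\nu$ is arbitrary, $H$ does not depend on $\zeta$.

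Hence the extension at $q_0$ satisfies $\partial_\zeta F=0$. Again by ($*$), the validity of this identity is locally constant on the connected manifold $M_a\setminus E$. So it holds in all the wedges. Letting $\eta\to0$, we find that
\[
F(z,\mu_a(z)+\eta)=F_a(z,\mu_a(z)).
\]
Locally we can keep $\mu_a(z)+\eta$ fixed while $z$ varies, so the right side is holomorphic in $D\setminus\{a\}$. It is continuous up to $\partial D$, where it equals $f$. The singularity at $a$ is removable by Hartogs' theorem.
\end{proof}

\section{Proof of Theorem \ref{t2}}
A set with fewer than two points never spans. So fix distinct $a,b\in P$. Let $\gamma$ be the boundary of the stationary disc through $a$ and $b$, and let $\cO$ be the orbit of $G_P$ which contains $\gamma$. We first show that spanning can be checked at one point of $\gamma$.

\begin{Lem}\label{attract}
If $\dim\cO=2n-1$, then $P$ spans $D$.
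\end{Lem}

\begin{proof}
For $p\in\partial D$, let $\varphi$ and $\psi$ be the stationary discs with $\varphi(0)=a$, $\psi(0)=b$ and $\varphi(1)=\psi(1)=p$. Put
\[
Q(p)=\frac{\partial\rho(p)\cdot\psi'(1)}{\partial\rho(p)\cdot\varphi'(1)} .
\]
This is a positive continuous function. Let $\ell$ be the left inverse of $\varphi$ from (L3), and put $t=\ell(b)$. Since $|\ell|$ has a maximum at $p$, the covector $\partial\ell(p)$ is a multiple of $\partial\rho(p)$. Hence $(\ell\circ\psi)'(1)=Q(p)$. Apply Julia's lemma to $\ell\circ\psi$, and then repeat the argument with $\varphi(-\tau)$ and $-\ell$ in place of $\varphi$ and $\ell$. We get
\[
Q(p)\ge\frac{|1-t|^2}{1-|t|^2},\qquad Q(R_a^\pi p)\ge\frac{|1+t|^2}{1-|t|^2}.
\]
Since $|1-t^2|\ge1-|t|^2$, the product is at least $1$. If it equals $1$, then $\ell\circ\psi$ is an automorphism of $\Delta$. In that case $\psi(\partial\Delta)\subset\varphi(\partial\Delta)$ by (L3), so the two discs coincide and $p\in\gamma$. Exchanging the roles of $a$ and $b$, we have altogether
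\begin{equation}\label{julia}
Q(p)Q(R_a^\pi p)\ge1,\qquad Q(p)Q(R_b^\pi p)\le1,
\end{equation}
and both inequalities are strict if $p\notin\gamma$.

By assumption $\cO$ is open, so its complement is compact and invariant. If the complement is not empty, let $p$ maximize $Q$ on it. Then $p\notin\gamma$, and \eqref{julia} gives
\[
Q(R_a^\pi R_b^\pi p)\ge 1/Q(R_b^\pi p)>Q(p),
\]
a contradiction.
\end{proof}

\begin{Lem}\label{odd}
The dimension of $\cO$ is odd.
\end{Lem}

\begin{proof}
Write $\dim\cO=k+1$, and use the notation of Lemma \ref{pairing}. The fields of $\cJ$ are invariant under $R_a^\theta$ along $\gamma$, and their values form a complement of $T\gamma$ in $TE$. So those tangent to $\cO$ along $\gamma$ form a subspace $\cJ_0$ of dimension $k$. Likewise, by invariance under $R_b^\theta$, the sections in $\Xi$ which kill $T\cO$ along $\gamma$ form a subspace $\Xi_0$ of dimension $2n-2-k$.

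For $\xi\in\Xi_0$ and $J\in\cJ_0$, the function \eqref{pair} vanishes on $\partial\Delta$, so $\alpha=0$. Hence the image of $\cJ_0$ in $V$ lies in the annihilator of $\res_0\Xi_0$. This annihilator is a complex subspace of real dimension at most $k$. It therefore equals the image of $\cJ_0$, and $k$ is even.
\end{proof}

\begin{proof}[End of Proof of Theorem \ref{t2}]
(a) If $P$ lies in one disc, the boundary of that disc is an orbit. Otherwise $\cO$ is strictly larger than the circle $\gamma$, so $\dim\cO>1$. Then $\dim\cO=3$ by Lemma \ref{odd}, and Lemma \ref{attract} applies.

(b) If $P$ lies in a complex hyperplane, the trace of that hyperplane on the sphere is invariant. For the converse, fix $p\in\gamma$. The discs through $a$ have the form $a+\sigma(\tau,s)v(s)$ with $\sigma$ scalar. Hence, in $V$, we have $\pi_*J(\tau)=\frac{\sigma(\tau,0)}{\sigma(0,0)}\pi_*J(0)$ for all $J\in\cJ$. By the proof of Lemma \ref{odd}, the image of $T_p\cO$ in $V$ is then a complex subspace of real dimension $\dim\cO-1$. For $c\in P$, the vector $T_c(p)$ is a nonzero complex multiple of $p-c$. If $P$ lies in no complex hyperplane, these vectors generate $V$, and so $\dim\cO=2n-1$.

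The sets in (c) and (d) are open. Indeed, by \eqref{orbit} and Lemma \ref{attract}, spanning means that finitely many fields $g_*T_c$ generate $T\partial D$ at a point of $\gamma$. By (L2), this persists under small changes of the points and of the domain. It remains to prove density.

(c) Suppose that $\dim\cO<2n-1$, and fix $p\in\gamma$. Intersection with $T_p\partial D$ identifies the complex lines transversal at $p$ with the real lines of $T_p\partial D$ which are not complex tangential. Those contained in $T_p\cO$ form a closed nowhere dense set. By (L4), $T_c(p)\notin T_p\cO$ for an open dense set of $c\in D$. Adding such a point to $P$ raises $\dim\cO$, and by Lemma \ref{odd} it raises it by at least $2$. Starting from any pair $\{a,b\}$, we reach dimension $2n-1$ after adding at most $n-1$ points, each as close as we wish to a prescribed one.

(d) We may assume that $P=\{a,b,c\}$ is not contained in one disc. It suffices to show that, if $\dim\cO<2n-1$, an arbitrarily small perturbation of $D$ away from $\gamma$ raises this dimension.

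Choose a basis of $T\cO$ at one point of $\gamma$ among the vectors \eqref{orbit}. Its construction involves finitely many boundaries of stationary discs. Let $\mathcal C$ be the union of these circles and $\gamma$. Stationarity depends only on the germ of $\partial D$ along the boundary of the disc. So a small perturbation supported away from $\mathcal C$ leaves the relevant circle actions unchanged near these circles. The tangent space of the new orbit at each $p\in\gamma$ then contains $T_p\cO$.

By (L1), two distinct circles share at most one point. Hence we can choose $p\in\gamma$ so that the disc $\psi$ with $\psi(0)=c$ and $\psi(1)=p$ has a boundary point $p'\notin\mathcal C$. Since $T_c(p)\in T_p\cO$, there is a parallel section $\xi\ne0$ of $M_c$ along the lift of $\psi$ such that $\xi(1)$ kills $T_p\cO$.

Let $D_\eps=\{\rho+\eps\sigma<0\}$, where $\sigma$ is real, supported near $p'$, and vanishes on $\psi(\partial\Delta)$. Let $E_\eps$ be the projectivized conormal bundle of $\partial D_\eps$. The curve $\psi(\partial\Delta)$ stays in $\partial D_\eps$. At $\eps=0$, its lift to $E_\eps$ moves with a vertical velocity $Y$, represented by $\partial\sigma$ modulo $\C\,\partial\rho$. The only constraint on $\partial\sigma(p')$ is $\re(\partial\sigma\cdot T_c)=0$, and it can be met by adding a real multiple of $i\partial\rho$. So $Y(p')$ is an arbitrary vertical vector. Since $M_c$ is a graph, $\im\xi$ does not vanish on the vertical space. After multiplying $\sigma$ by a cutoff, we may thus assume that $\im(\xi\cdot Y)\ge0$ on $\partial\Delta$, with strict inequality somewhere.

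Let $Z_\eps$ be the lift to $X_c$ of the stationary disc of $D_\eps$ which sends $0$ to $c$ and $1$ to $p$. Put $K=\partial_\eps Z_\eps|_{\eps=0}$. Then $K$ is holomorphic, $K(1)=0$, and $K-Y$ is tangent to $E$ on $\partial\Delta$. So the holomorphic function $\xi\cdot K$ vanishes at $1$, and its imaginary part on $\partial\Delta$ is $\im(\xi\cdot Y)$. By Hopf's lemma,
\[
\xi(1)\cdot K'(1)=(\xi\cdot K)'(1)\neq0 .
\]
But $iK'(1)$ is the derivative in $\eps$ of the vector $T_c(p)$ of $D_\eps$. For small $\eps\ne0$, this vector therefore lies outside $T_p\cO$, and the dimension of the orbit has increased.
\end{proof}

\end{document}
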